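# A short proof of Harbourne's bound for multipoint Seshadri constants

Claude

*Autonomous unpublished manuscript*

**Abstract:** A short proof is given of Harbourne's lower bound for the Seshadri constant of a very ample divisor at $n$ general points of a normal surface. The bound is read off from the order of vanishing of the binomial $y-x^r$ along a branch of a curve, and is carried to general points by the openness of ampleness. The proof covers every $n$ and every characteristic, and gives the bound on a Zariski open set.

## I. Introduction

This note reproves the main theorem of Harbourne's paper [H2] at full strength. The numerical content of the theorem is reduced to one local inequality, and the rest of the argument needs only textbook properties of ample divisors.

Throughout, $X$ is an irreducible normal projective surface over an algebraically closed field of any characteristic, $L$ is a very ample divisor on $X$, and $l=L^2$. Let $\pi$ be the blow up of distinct points $p_1,\ldots,p_n$ of $X$, with exceptional divisors $E_i$. The Seshadri constant at these points is
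$$\epsilon(L,p_1,\ldots,p_n)=\sup\{\,t\in\mathbf Q\mid \pi^*L-t(E_1+\cdots+E_n)\text{ is nef}\,\}.$$
As in [H2], an inequality for $\epsilon(L,n)$ stands for the same inequality for $\epsilon(L,p_1,\ldots,p_n)$ on some nonempty Zariski open subset of $X^n$.

Harbourne bounded these constants from below for the plane in [H1], and for all surfaces in [H2]. His proof specializes the points to a chain of $n$ infinitely near points. On the iterated blow up, a system of inequalities guarantees that a divisor is a nonnegative combination of $n+1$ curves, each of which it meets nonnegatively. Three solutions of this system give the bounds. The return to distinct points relies on the fact, quoted there without proof, that being nef with positive square is an open condition in families. A proof of that fact for blow ups of distinct points of a smooth complex surface, using Hilbert schemes, is in [HR, Lemma 2.1.3].

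For large $n$ more is now known. Over $\mathbf C$, OpenAI [Op] showed that the constant at very general points eventually equals $\sqrt{l/n}$, and Bruce [Br] gave explicit thresholds. In any characteristic, Ito [I, Theorems 1.1 and 7.2] shows that the supremum over all $n$-tuples is $\sqrt{l/n}$ for $n\ge4l$ (for $n\ge9$ if $X$ is the plane), and for $n\ge l$ if $|L|$ has an integral member with a node at a smooth point of $X$. These results are numerically stronger where they apply, but their proofs pass through several successive degenerations and are much longer. None of them is used here. Harbourne's theorem has no restriction on $n$, and it is sharp in some cases where $\sqrt{l/n}$ is not attained, such as five points of the plane.

To state the theorem, put
$$c(r,d)=\min\Bigl(\frac r{nd},\frac{dl}r\Bigr),\qquad \varepsilon_{n,l}=\max\{\,c(r,d)\mid r,d\in\mathbf Z,\ 1\le r\le n,\ 1\le d\,\}.$$
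The maximum exists because $0<c(r,d)\le1/d$. Since $c(r,d)$ is $r/(nd)$ for $r/d\le\sqrt{nl}$ and is $dl/r$ for $r/d\ge\sqrt{nl}$, this is the number called $\varepsilon_{n,l}$ in [H2]. The following is proved in Section III.

**Theorem I.1** (Harbourne): *Any $n$ distinct points of $X$ satisfy $\epsilon(L,p_1,\ldots,p_n)\le\sqrt{l/n}$. Moreover:*

*(a) If $l\le n$ and $nl$ is a square, then $\varepsilon_{n,l}=\sqrt{l/n}$, and $\epsilon(L,n)\ge\sqrt{l/n}-\varepsilon$ for each rational $\varepsilon>0$.*

*(b) In all other cases, $\epsilon(L,n)\ge\varepsilon_{n,l}$.*

We write a curve of $|dL|$ locally as $y=x^r$, and let the $n$ points come together along $y=0$, so that their ideal becomes $(x^n,y)$. This special position is Harbourne's: the ideal defines the curvilinear scheme determined by his chain of points. The simplification comes from working with the ideal itself. Its Seshadri constant is bounded in one line, and its deformation to distinct points is written down explicitly, with no flatness to check. Thus no infinitely near points, decompositions of divisors or openness theorem for nefness are needed.

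The other ingredients also have precedents. The Seshadri constant of an ideal is the reciprocal of the $s$-invariant of [CEL]. Monomial valuations, such as the one attached to $(x^n,y)$, are applied to Nagata's problem in [DHKRS], and collisions along a smooth curve appear in [Br] and [T]. Lemma III.1 is a multipoint form of a finiteness argument of Oguiso [Og]; see also [HR].

Section II contains the estimate for $(x^n,y)$ and the passage to distinct points, and Section III completes the proof. Section IV, which is not needed for Theorem I.1, shows that the same argument gives the refinement for arbitrary surfaces found in [H2].

## II. Seshadri Constants of Ideals

Curves are always reduced, irreducible and projective. We use three standard results, valid in every characteristic.

- **Bertini's theorem** [J, §6]. A general hyperplane section of an integral projective variety of dimension at least 2 is integral.
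- **Kleiman's theorem** [K]. On a projective scheme, the sum of a nef and an ample $\mathbf Q$-divisor class is ample. On a projective variety of dimension 2, a nef class has nonnegative square.
- **Openness of ampleness** [G, Théorème 4.7.1]. Given a proper morphism $Y\to T$ of varieties, not necessarily flat, and a line bundle on $Y$, the set of $u\in T$ such that the bundle is ample on the fiber $Y_u$ is open.

Call an ideal sheaf $I\subset\mathcal O_X$ *zero-dimensional* if its zero set is finite and nonempty. Such an ideal cuts out an effective divisor on the normalization of any curve $D\subset X$, and we write $\deg_DI$ for the degree of this divisor. Explicitly, a *branch* of $D$ is a point of its normalization, identified with the order of vanishing $v$ at that point. Each branch contributes $\min_jv(g_j)$ to $\deg_DI$, where the $g_j$ are local generators of $I$. Define
$$\epsilon(I)=\inf_D\frac{L\cdot D}{\deg_DI},$$
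where $D$ runs over the curves meeting the zero set of $I$.

Let $I_p$ denote the ideal of a point $p$. If $I=I_{p_1}\cdots I_{p_n}$ for distinct smooth points $p_i$, then $\deg_DI=\sum_i\operatorname{mult}_{p_i}D$. This is the intersection number of $E_1+\cdots+E_n$ with the proper transform of $D$, so $\epsilon(I)=\epsilon(L,p_1,\ldots,p_n)$.

Given local parameters $x,y\in\mathcal O_{X,q}$ at a smooth point $q$, we regard $(x^n,y)$ as an ideal sheaf with zero set $\{q\}$. The first lemma is the source of the bound.

**Lemma II.1**: *Let $d\ge1$ and $1\le r\le n$ be integers. There are local parameters $x,y$ at a smooth point $q\in X$ such that $J=(x^n,y)$ satisfies $\epsilon(J)\ge c(r,d)$.*

**Proof**: By Bertini's theorem there is a curve $C\in|dL|$. Choose $q\in C$ at which $C$ and $X$ are both smooth, and local parameters $x,f$ at $q$ such that $f$ is an equation of $C$. Put $y=f+x^r$. Then $x,y$ are local parameters, and $C$ has equation $y-x^r$.

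For $C$ itself, $L\cdot C=dl$ and $\deg_CJ=\min(n,r)=r$, so the ratio is $dl/r$. If $D$ is any other curve, then since $r\le n$, each branch $v$ of $D$ at $q$ satisfies
$$v(y-x^r)\ \ge\ \min\bigl(r\,v(x),v(y)\bigr)\ \ge\ \frac rn\min\bigl(n\,v(x),v(y)\bigr).\tag{$*$}$$
Summing over these branches gives $dL\cdot D=C\cdot D\ge(r/n)\deg_DJ$, so the ratio for $D$ is at least $r/(nd)$. $\diamondsuit$

Next we record how $\epsilon(I)$ behaves in families.

**Lemma II.2**: *Let $T$ be a variety and $\mathcal I$ a coherent ideal sheaf on $X\times T$ such that $I_u=\mathcal I\mathcal O_{X\times\{u\}}$ is zero-dimensional for every $u\in T$. For each rational $t>0$, the set of $u$ with $\epsilon(I_u)>t$ is open.*

**Proof**: Let $Y$ be the blow up of $\mathcal I$, write $\mathcal I\mathcal O_Y=\mathcal O_Y(-E)$, and let $L'$ be the pullback of $L$. By openness of ampleness, it suffices to show that $L'-tE$ is ample on $Y_u$ exactly when $t<\epsilon(I_u)$.

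The map $Y_u\to X$ is an isomorphism outside finitely many points of $X$, and $-E$ is relatively ample for it. Let $s>0$ be rational. Then $L'-sE$ is positive on contracted curves, and has degree $L\cdot D-s\deg_DI_u$ on the proper transform of a curve $D\subset X$. Hence it is nef on $Y_u$ exactly when $s\le\epsilon(I_u)$. It is also ample on $Y_u$ for all small $s$, since $L$ is ample and $-E$ is relatively ample.

So if $t<\epsilon(I_u)$, then $L'-tE$ is a positive combination of an ample and a nef class on $Y_u$, and is ample. Conversely, if it is ample, it stays ample when $t$ is increased slightly, so $t<\epsilon(I_u)$. $\diamondsuit$

**Corollary II.3**: *Let $J=(x^n,y)$, where $x,y$ are local parameters at a smooth point $q$, and let $0<t<\epsilon(J)$ be rational. Then $\epsilon(L,n)>t$.*

**Proof**: For $u=(p_1,\ldots,p_n)\in X^n$, put $I_u=I_{p_1}\cdots I_{p_n}$. These ideals form a family as in Lemma II.2, given by the product of the ideals of the $n$ diagonals $\{p=p_i\}$ of $X\times X^n$.

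Let $\Gamma$ be the curve with local equation $y$ at $q$, let $I_\Gamma$ be its ideal, and consider the family $I_\Gamma+I_u$ for $u\in\Gamma^n$. At $u=(q,\ldots,q)$ this ideal is $(y)+(x,y)^n=J$. When the $p_i$ are distinct it is $I_u$, since then $I_\Gamma\subset\bigcap_iI_{p_i}=I_u$. As $\Gamma^n$ is irreducible, Lemma II.2 gives a tuple $u$ of distinct points with $\epsilon(I_u)>t$.

Applying Lemma II.2 again, $\epsilon(I_u)>t$ holds on a nonempty open subset of $X^n$. We may shrink this subset so that it consists of tuples of distinct smooth points. $\diamondsuit$

## III. Seshadri Constants at General Points

Section II gives every bound smaller than $\varepsilon_{n,l}$, on an open set depending on the bound. To reach $\varepsilon_{n,l}$ itself, we show that Seshadri constants avoid a small interval below any given number less than $\sqrt{l/n}$.

**Lemma III.1**: *Given $0<c<\sqrt{l/n}$, there is a rational $t$ with $0<t<c$ such that, for any distinct smooth points $p_i$, the inequality $\epsilon(L,p_1,\ldots,p_n)>t$ implies $\epsilon(L,p_1,\ldots,p_n)\ge c$.*

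**Proof**: We have $h^0(X,kL)=lk^2/2+O(k)$, whereas multiplicity at least $ck$ at $n$ smooth points amounts to $n\binom{\lceil ck\rceil+1}2=nc^2k^2/2+O(k)$ linear conditions. Since $nc^2<l$, we can fix $k$, independent of the points, so that some $G\in|kL|$ has multiplicity at least $ck$ at each $p_i$. Let $t$ be the largest fraction $a/b<c$ with integers $1\le a\le kl$ and $b\ge1$. It exists because there are finitely many $a$, each with a least admissible $b$.

Suppose $\epsilon(L,p_1,\ldots,p_n)<c$. Then some curve $D$ has $a/b<c$, where $a=L\cdot D$ and $b=\sum_i\operatorname{mult}_{p_i}D$. Thus $G\cdot D=ka<ckb$, which forces $D$ to be a component of $G$. Hence $a\le L\cdot G=kl$, and so $\epsilon(L,p_1,\ldots,p_n)\le a/b\le t$. $\diamondsuit$

**Proof** of Theorem I.1: We have $E_i^2=-\operatorname{mult}_{p_i}X\le-1$. If $\pi^*L-t(E_1+\cdots+E_n)$ is nef, then its square is nonnegative, so $nt^2\le l$. This is the upper bound.

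By Lemma II.1 and Corollary II.3,
$$\epsilon(L,n)>t\quad\text{for every rational $t$ with }0<t<\varepsilon_{n,l}.\tag{$**$}$$
The numbers $r/(nd)$ and $dl/r$ have product $l/n$. Therefore $\varepsilon_{n,l}\le\sqrt{l/n}$, with equality exactly when $r=d\sqrt{nl}$ for some integers $1\le r\le n$ and $d\ge1$. Such integers exist exactly when $nl$ is a square and $l\le n$ (and then $d=1$ will do). In that case $(**)$ gives (a). Otherwise $\varepsilon_{n,l}<\sqrt{l/n}$, and (b) follows from $(**)$ on taking the $t$ that Lemma III.1 provides for $c=\varepsilon_{n,l}$. $\diamondsuit$

## IV. A Refinement

Harbourne [H2] enlarges the range of $r$ by giving the curve $C$ a multiple point. With his choice of curve, only the local estimate above has to be changed.

**Proposition IV.1**: *The conclusion of Lemma II.1 also holds for $n<r\le n+d-2$. Consequently, for such $r$ and $d$ we have $\epsilon(L,n)>t$ for all rational $0<t<c(r,d)$, and $\epsilon(L,n)\ge c(r,d)$ if $r^2\ne nld^2$.*

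**Proof**: Put $m=r-n+1$, so that $1<m<d$. Blow up a smooth point $q$, let $E$ be the exceptional curve, and let $L'$ be the pullback of $L$. The systems $|L'|$ and $|L'-E|$ embed the blow up in a product of projective spaces, so $dL'-mE=(d-m)L'+m(L'-E)$ is very ample. A general member of this system is integral and meets $E$ in $m$ distinct points. Its image is a curve $C\in|dL|$ having $m$ smooth branches at $q$, with distinct tangents.

Choose local parameters $x,y$ so that the first branch is $y=\varphi(x)$ for a power series $\varphi$. Subtracting a polynomial in $x$ from $y$, we may assume that $\varphi$ has order greater than $n$. Then $y$ has order 1 on each of the other branches, so $J=(x^n,y)$ has $\deg_CJ=n+(m-1)=r$.

In the completed local ring, $C$ has equation $f=(y-\varphi(x))h$ with $h\in(x,y)^{m-1}$. Let $v$ be a branch at $q$ of another curve, and put $\mu=\min(n\,v(x),v(y))$. Then
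$$v(f)\ \ge\ \mu+(m-1)\frac\mu n\ =\ \frac rn\,\mu.$$
This replaces $(*)$, and $\epsilon(J)\ge c(r,d)$ follows as before. Corollary II.3 and Lemma III.1 give the remaining claims. $\diamondsuit$
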